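\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{On Hecke Symmetries Obtained by Frobenius Contraction\\ and Their Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
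We show that the $d$-th Veronese subalgebra of a quantum space at a primitive $d$-th root of unity is the symmetric algebra of an involutive solution of the Yang--Baxter equation. This yields closed Hecke symmetries of every birank whose Poincar\'e series have numerator and denominator with the largest Galois groups that reciprocity allows. It also yields, for every $r$, a fibre functor on the representations of $\GL(r)$ which factors only through subgroups containing $\SL(r)$.
\end{abstract}

\section{Introduction}

A quantum general linear super group is determined by a Hecke symmetry, that is, a closed solution $R$ of the Yang--Baxter equation with $(R+1)(R-q)=0$. The case $q=1$ was introduced by Lyubashenko \cite{lyu} and the general case by Gurevich \cite{gur}. The best known examples are Manin's multiparameter deformations of $\GL(m|n)$ \cite{manin}. Gurevich found that there are also examples which are not deformations of anything classical. For each $n\ge2$ he obtained from a bilinear form a Hecke symmetry whose exterior algebra has Poincar\'e series $1+nt+t^2$. He also introduced the Hecke sum, which multiplies Poincar\'e series. Hai \cite{hai0} described the quantum super matrices and the Berezinian attached to the Hecke sum of an even and an odd Hecke symmetry.

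Much is now known about an arbitrary Hecke symmetry when $q$ is $1$ or not a root of unity. Its Poincar\'e series is a rational function with negative zeros and positive poles \cite{hai1,dav}. Up to signs, the numerator and the denominator are reciprocal polynomials \cite{dh}. There is a quantum super determinant \cite{hai3}, and the comodules form the same category as for a standard $\GL_q(m|n)$ \cite{hai2}.

The question of which Poincar\'e series actually occur goes back to Gurevich (see also \cite{skr}). As far as we know, the series obtained so far for these values of $q$, in characteristic zero, all come from the polynomials $1+t$ and $1+nt+t^2$. One can change parity, form Hecke sums and twist. For $q=1$ one can also form tensor products and apply Schur functors, which replaces the zeros and poles by products of them, up to sign. Every series obtained in this way splits over a compositum of quadratic fields. In categorical terms, the source of non-classical dimensions has been the group $\SL(2)$, whose fibre functors correspond to bilinear forms \cite{bichon}. Examples of a different nature were constructed by C.~Jones \cite{jones} from buildings, but they require positive characteristic.

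The aim of this paper is to show that new Hecke symmetries exist in every rank. The simplest ones can be written down at once. Let $\zeta$ be a primitive $d$-th root of unity. Let $V$ have a basis $x_I$ indexed by the $d$-element subsets of $\{1,\dots,dr\}$. Put $\rho(x_I\ot x_J)=x_I\ot x_J$ if $I\cap J\ne\emptyset$, and otherwise
\begin{equation}\label{rho}
\rho(x_I\ot x_J)=x_I\ot x_J-\sum_{I'\sqcup J'=I\cup J}\zeta^{\inv(I',J')}\,x_{I'}\ot x_{J'} .
\end{equation}
Here $|I'|=|J'|=d$, and $\inv(I',J')$ is the number of pairs $(i,j)\in I'\times J'$ with $i>j$. We prove that $\rho$ is an involutive Hecke symmetry with Poincar\'e series $\sum_i\binom{dr}{di}t^i$. It defines a fibre functor on $\Rep\GL(r)$, and every subgroup through which this functor factors contains $\SL(r)$ (Theorem~\ref{primitive}). Varying the construction, we obtain Hecke symmetries of any birank for which the numerator and the denominator of the Poincar\'e series have full hyperoctahedral Galois groups (Theorem~\ref{galois}). From rank $10$ on, the zeros need not even be expressible by radicals.

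The idea of keeping only the degrees divisible by $d$ comes from Lusztig's splitting of the quantum Frobenius map \cite[Ch.~35]{lus} and from the contraction of modules used by Littelmann \cite{lit}. Our construction may be viewed as a Howe dual form of that contraction. A close relative in characteristic $p$ is the work of Brundan, Entova-Aizenbud, Etingof and Ostrik \cite{beeo}, where the exterior powers of degree $p^i$ generate the semisimplification of the category of tilting modules. We do not semisimplify, so the underlying vector spaces are retained. The proofs below do not depend on these works.

All the new symmetries have parameter $q=1$. We do not know whether their Poincar\'e series occur for generic $q$, and we do not determine all the series that occur for $q=1$.

In \S\ref{sec2} we recall the definitions and give a criterion for closedness. The contraction is constructed in \S\ref{sec3}. In \S\ref{sec4} we study the quantum group of the operator \eqref{rho}. In \S\ref{sec5} we treat more general Poincar\'e series and the super case.

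We work over $\CC$. The letter $\zeta$ always denotes a primitive $d$-th root of unity, $d\ge2$.

\section{Hecke Symmetries and Their Poincar\'e Series}\label{sec2}

Let $V$ be a finite-dimensional vector space. For an operator $R$ on $V\ot V$, write $R_i$ for its action on the factors $i,i+1$ of a tensor power. We call $R$ a \emph{Hecke operator} with parameter $q\neq0$ if
\[
R_1R_2R_1=R_2R_1R_2,\qquad (R+1)(R-q)=0 .
\]
In terms of $e=R+1$ these equations read
\begin{equation}\label{eform}
e^2=(1+q)e,\qquad e_1e_2e_1-qe_1=e_2e_1e_2-qe_2 .
\end{equation}
The operator $R$ is \emph{closed} if the map
\[
R^\sharp:V^*\ot V\longrightarrow V\ot V^*=\End V,\qquad
R^\sharp(\xi\ot v)(v')=(\xi\ot\id)R(v\ot v'),
\]
is bijective. A \emph{Hecke symmetry} is a closed Hecke operator. Signs coming from a parity on $V$ are absorbed into $R$.

Let $R'$ and $R''$ be Hecke operators with parameter $q$ on $V'$ and $V''$. The simplest \emph{Hecke sum} is the operator on $V'\oplus V''$ which extends $R'$ and $R''$ and satisfies
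\begin{equation}\label{sum}
x\ot y\mapsto q\,y\ot x,\qquad y\ot x\mapsto x\ot y+(q-1)\,y\ot x\qquad(x\in V',\ y\in V'').
\end{equation}
It is again a Hecke operator \cite{gur,mm}. In a general Hecke sum the flip is replaced by another operator compatible with $R'$ and $R''$, see \cite{hai0}.

For the rest of this section let $q=1$, so that $R$ defines an action of the symmetric group $\Ss_n$ on $V^{\ot n}$. The symmetric and exterior algebras of $R$ are
\[
S(R)=T(V)/\langle\im(R-1)\rangle,\qquad \Lambda(R)=T(V)/\langle\im(R+1)\rangle=S(-R).
\]
Their components of degree $n$ can be identified with the invariants and the anti-invariants of $\Ss_n$. Their Poincar\'e series satisfy $P_\Lambda(t)P_S(-t)=1$ \cite{gur}. By the Poincar\'e series of $R$ we mean $P_\Lambda$. The degrees of its numerator and denominator form the \emph{birank} of $R$. We say that $R$ is \emph{even of rank $r$} if $P_\Lambda$ is a polynomial of degree $r$, and \emph{odd} if $-R$ is even. For the sum \eqref{sum} the Poincar\'e series are multiplied. This sum is closed if $R'$ and $R''$ are, because $R^\sharp$ is then the direct sum of $R'^\sharp$, $R''^\sharp$ and two flips.

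The following criterion is essentially contained in \cite{gur}. We include a proof.

\begin{lem}\label{closed}
Let $R$ be an involutive Hecke operator with $\Lambda_{r+1}=0$ and $\dim\Lambda_r=1$ for some $r\ge1$. Then $R$ is closed.
\end{lem}

\begin{proof}
Let $W\subset V^{\ot(r-1)}$ and $L\subset V^{\ot r}$ be the spaces of anti-invariants, and let $p:W\ot V\to L$ be the antisymmetrizer. After identifying $L$ with $\CC$, we may view $p$ as a map $\hat p:W\to V^*$.

We first show that $\hat p$ is surjective. On $V^{\ot(r+1)}$, let $A$ and $A'$ be the antisymmetrizing idempotents of the first $r$ and the last $r$ factors. Let $s_j$ be the cycle moving the last factor to the $j$-th place. Since $\Lambda_{r+1}=0$, we have $\sum_j(-1)^{r+1-j}s_jA=0$. Multiply on the left by $A'$, and use $A's_1A=s_1A$ and $A's_j=(-1)^{r+1-j}A'$ for $j\ge2$. This gives
\[
rA'A=(-1)^{r-1}s_1A ,
\]
so $A'$ is injective on $L\ot V$. If $p(W\ot v)=0$, then $A'(L\ot v)=0$ because $L\subset V\ot W$, and hence $v=0$. Thus $\hat p$ is surjective.

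Let $\gamma:V\ot W\to W\ot V$ and $g:V\ot L\to L\ot V$ be the isomorphisms induced by $R$. The Yang--Baxter equation gives
$(p\ot\id)(\id\ot R)(\gamma\ot\id)=g(\id\ot p)$ on $V\ot W\ot V$. Equivalently,
\[
R^\sharp(\hat p\ot\id)\gamma=g\ot\hat p .
\]
The right hand side is surjective. Therefore $R^\sharp$ is surjective, hence bijective.
\end{proof}

\section{Hecke Operators at Roots of Unity and Their Contraction}\label{sec3}

\subsection{Binomial bialgebras}

Let $c$ be a Hecke operator with parameter $\zeta$ on a space $U$. It extends to a braiding of the tensor algebra $T(U)$, again denoted by $c$. Let $\mu$ denote multiplication. There is a unique graded coassociative coproduct $\Delta$ on $T(U)$ such that the elements of $U$ are primitive and
\begin{equation}\label{bialg}
\Delta\mu=(\mu\ot\mu)(\id\ot c\ot\id)(\Delta\ot\Delta).
\end{equation}
Its component $\Delta_{a,b}$ of bidegree $(a,b)$ is the sum of the positive braid lifts of the $(a,b)$-unshuffles; see for instance \cite{as}.

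We call $B=T(U)/I$ a \emph{binomial bialgebra} if $I$ is a homogeneous ideal, generated in degrees at least $2$, such that
\begin{itemize}
\item[(B1)] $\im(c-\zeta)\subset I$;
\item[(B2)] $c(I\ot U)\subset U\ot I$ and $c(U\ot I)\subset I\ot U$;
\item[(B3)] $\Delta(I)\subset I\ot T(U)+T(U)\ot I$.
\end{itemize}
It is enough to check (B2), and then (B3), on generators of $I$. The maps $c$ and $\Delta$ descend to $B$ and satisfy \eqref{bialg}. By (B1), a positive braid of length $l$ followed by the projection onto $B$ equals $\zeta^l$ times that projection. Hence
\begin{equation}\label{digon}
\mu\Delta_{a,b}=\qbin{a+b}{b}\id\quad\text{on }B_{a+b},
\end{equation}
where the bracket is the value at $q=\zeta$ of the Gaussian polynomial $\prod_{i=1}^b(1-q^{a+i})/(1-q^i)$. This product formula shows that
\begin{equation}\label{lucas}
\qbin{nd+b}{b}=1\quad(n\ge0,\ 0\le b<d),\qquad \qbin{nd}{d}=n\quad(n\ge1).
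\end{equation}

The subspaces $\im(c-\zeta)\subset\Ker(c+1)$ of $U\ot U$ consist of primitive elements, and both satisfy (B2) by the Yang--Baxter equation. So each of them generates an ideal with the properties (B1)--(B3). In particular, the quantum symmetric algebra of any Hecke operator with parameter $\zeta$ is a binomial bialgebra. We shall use four examples.

\begin{itemize}
\item[(a)] $U=\CC x$, $c=\zeta$ and $B=\CC[x]$. The Poincar\'e series of $B$ is $(1-t)^{-1}$.

\item[(b)] $U=\CC x$, $c=\zeta$ and $B=\CC[x]/(x^d)$. Here $x^d$ is primitive because $\qbin db=0$ for $0<b<d$. The series is $1+t+\dots+t^{d-1}$.

\item[(c)] $U=\CC x$, $c=-1$ and $B=\CC[x]/(x^2)$. The series is $1+t$.

\item[(d)] (Gurevich.) Let $U$ have a basis $x_1,\dots,x_n$ with $n\ge2$, and put $i'=n+1-i$. Choose $a_i\in\CC$ with $a_ia_{i'}=\zeta$ and $\sum a_i=1+\zeta$. To do so, take $a_2=\dots=a_{n-1}=\sqrt\zeta$ and solve a quadratic equation for $a_1$. Let
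\[
\phi(x_i\ot x_j)=\delta_{i'j},\qquad e(w)=\phi(w)\sum_i a_i\,x_i\ot x_{i'} .
\]
Then $e^2=(1+\zeta)e$, $e_1e_2e_1=\zeta e_1$ and $e_2e_1e_2=\zeta e_2$. So $c=e-1$ is a Hecke operator by \eqref{eform}. Let $I$ be generated by $\Ker(c+1)=\Ker\phi$. The dual of $B_3$ is $(\phi\ot U^*)\cap(U^*\ot\phi)$, which is zero since $\phi$ has rank at least $2$. The series is $1+nt+t^2$.
\end{itemize}

\begin{lem}\label{tensor}
Let $B'=T(U')/I'$ and $B''=T(U'')/I''$ be binomial bialgebras. Then the ordinary tensor product of algebras $B'\ot B''$ is a binomial bialgebra for the Hecke sum \eqref{sum} on $U=U'\oplus U''$.
\end{lem}

\begin{proof}
Let $I$ be generated by $I'$, $I''$ and $\im(c-\zeta)$. The mixed part of $\im(c-\zeta)$ is spanned by the commutators $xy-yx$ with $x\in U'$, $y\in U''$. So $T(U)/I=B'\ot B''$.

To prove (B2) it remains to braid $I'$ with $U''$ and $I''$ with $U'$. Let $w\in I'$ have degree $n$, and let $y\in U''$. Then $c(w\ot y)=\zeta^ny\ot w$. For $x_1,\dots,x_n\in U'$ we have
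\[
c(y\ot x_1\cdots x_n)=x_1\cdots x_n\ot y+(\zeta-1)\sum_{i=1}^n x_1\cdots x_{i-1}\,y\cdot c(x_i\ot x_{i+1}\cdots x_n),
\]
where the dot is multiplication into the first tensor factor. Moving $y$ to the left modulo commutators, we get
\[
c(y\ot w)\equiv w\ot y+(\zeta-1)\,y\cdot\Delta_{n-1,1}(w)\pmod{I\ot U}.
\]
This lies in $I\ot U$, because $\Delta_{n-1,1}(w)\in I'\ot U'$ by (B3) for $I'$. In the same way, for $w\in I''$ of degree $n$ and $x\in U'$, we have $c(x\ot w)=\zeta^nw\ot x$ and
\[
c(w\ot x)\equiv x\ot w+(\zeta-1)\,\Delta_{1,n-1}(w)\cdot x\equiv0\pmod{U\ot I}.
\]
This proves (B2). Condition (B3) holds on the generators of $I$, since $\Delta$ restricts to the given coproducts on $T(U')$ and $T(U'')$.
\end{proof}

\subsection{The contraction}

Let $B$ be a binomial bialgebra. We put
\begin{equation}\label{defR}
V=B_d,\qquad e=\Delta_{d,d}\,\mu\in\End(V\ot V),\qquad R_B=e-1 ,
\end{equation}
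and call $R_B$ the \emph{contraction} of $B$. Everything rests on the following identity.

\begin{lem}\label{square}For every $n\ge1$,
\begin{align*}
(\mu\ot\id)(\id\ot e)(\Delta_{(n-1)d,d}\ot\id)&=(n-1)\,\id+\Delta_{nd,d}\,\mu&&\text{on }B_{nd}\ot B_d,\\
(\id\ot\mu)(e\ot\id)(\id\ot\Delta_{d,(n-1)d})&=(n-1)\,\id+\Delta_{d,nd}\,\mu&&\text{on }B_d\ot B_{nd}.
\end{align*}
\end{lem}

\begin{proof}
For $0\le j\le\min(a,b)$ define an endomorphism of $B_a\ot B_b$ by
\[
Z_j^{a,b}=(\mu\ot\mu)(\id\ot c\ot\id)(\Delta_{a-j,j}\ot\Delta_{j,b-j}).
\]
It exchanges a piece of degree $j$ of the first factor with a piece of degree $j$ of the second. We have $Z_0^{a,b}=\id$, and \eqref{bialg} says that
\begin{equation}\label{expand}
\Delta_{a,b}\,\mu=\sum_jZ_j^{a,b}\quad\text{on }B_a\ot B_b .
\end{equation}

Substitute $e=\sum_{j=0}^dZ_j^{d,d}$ into the left hand side of the first identity. In the $j$-th term, $B_{nd}$ is split into pieces of degrees $(n-1)d$, $d-j$ and $j$. The braiding does not touch the first two pieces, and they are multiplied together again. By coassociativity, associativity and \eqref{digon}, the $j$-th term equals
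\[
(\mu\ot\mu)\bigl(\mu\Delta_{(n-1)d,d-j}\ot c\ot\id\bigr)(\Delta_{nd-j,j}\ot\Delta_{j,d-j})
=\qbin{nd-j}{d-j}Z_j^{nd,d}.
\]
By \eqref{lucas} the coefficient is $n$ for $j=0$, and $1$ for $1\le j\le d$. Summing over $j$ and using \eqref{expand} again, we obtain the first identity.

The second identity is proved by the mirror image of this computation. Its $j$-th term is $\qbin{nd-j}{d-j}Z_j^{d,nd}$, by the symmetry of the Gaussian polynomials.
\end{proof}

\begin{thm}\label{contraction}
For every binomial bialgebra $B$, the operator $R_B$ is an involutive solution of the Yang--Baxter equation. Multiplication induces an isomorphism of graded algebras
\[
S(R_B)=\Lambda(-R_B)\ \cong\ \bigoplus_{n\ge0}B_{nd}.
\]
\end{thm}

\begin{proof}
Let $\mu_n:V^{\ot n}\to B_{nd}$ and $\delta_n:B_{nd}\to V^{\ot n}$ be the iterated product and coproduct. By \eqref{digon} and \eqref{lucas},
\begin{equation}\label{factorial}
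\mu_n\delta_n=n!\,\id .
\end{equation}
In particular $e^2=2e$. By Lemma~\ref{square} for $n=2$,
\[
e_1e_2e_1=(\Delta_{d,d}\ot\id)(\id+\Delta_{2d,d}\,\mu)(\mu\ot\id)=e_1+\delta_3\mu_3 ,
\]
and in the same way $e_2e_1e_2=e_2+\delta_3\mu_3$. Thus \eqref{eform} holds with $q=1$.

Since $\mu_2R_B=\mu_2$, the maps $\mu_n$ define a homomorphism from $S(R_B)$ to $\bigoplus B_{nd}$. It is surjective by \eqref{factorial}. For dimension reasons it suffices to show that every $\Ss_n$-invariant in $V^{\ot n}$ lies in the image of $\delta_n$.

This is clear for $n=1$. Assume it for $n$, and let $w\in V^{\ot(n+1)}$ be invariant. Then $w=(\delta_n\ot\id)w'$ for some $w'\in B_{nd}\ot V$. Apply $\mu_n\ot\id$ to the equation $e_nw=2w$. By \eqref{factorial} and Lemma~\ref{square} we obtain
\[
(n-1)!\,\bigl((n-1)w'+\Delta_{nd,d}\,\mu(w')\bigr)=2\,n!\,w' .
\]
Hence $(n+1)w'=\Delta_{nd,d}\,\mu(w')$, and $w$ lies in the image of $\delta_{n+1}$.
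\end{proof}

Together with Lemma~\ref{closed}, the theorem has the following consequence.

\begin{cor}\label{even}
Let $B$ be a binomial bialgebra whose Poincar\'e series $\sum b_jt^j$ is a monic polynomial of degree $dr$, $r\ge1$. Then $-R_B$ is an even Hecke symmetry of rank $r$, with parameter $1$ and Poincar\'e series $\sum_ib_{di}t^i$.\qed
\end{cor}

By Lemma~\ref{tensor}, the corollary applies to every product of the polynomials in (b), (c) and (d) whose degree is a positive multiple of $d$.

\subsection{The multiparameter case}

Take the tensor product of $N$ algebras of types (a) and (c). The corresponding Hecke operator is one of the multiparameter $R$-matrices of $\GL(m|n)$, $m+n=N$, specialized at $q=\zeta$. The generators $x_1,\dots,x_N$ commute. From \eqref{sum} and \eqref{bialg} we obtain, for each non-zero monomial,
\begin{equation}\label{explicit}
\Delta(x^\alpha)=\sum_{\beta+\gamma=\alpha}\zeta^{\sum_{i>j}\beta_i\gamma_j}\prod_i\qbin{\alpha_i}{\beta_i}\;x^\beta\ot x^\gamma .
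\end{equation}

If $N=dr$ and all factors have type (c), then $B=\CC[x_1,\dots,x_{dr}]/(x_i^2)$, and $-R_B$ is the operator $\rho$ of \eqref{rho}.

\begin{cor}\label{rhocor}
The operator $\rho$ is an involutive even Hecke symmetry of rank $r$ on a space of dimension $\binom{dr}{d}$. Its Poincar\'e series is $\sum_{i=0}^r\binom{dr}{di}t^i$.\qed
\end{cor}

For $d=2$ the matrix of $\rho$ has integer entries. Its Poincar\'e series is
\[
\tfrac12\Bigl((1+\sqrt t\,)^{2r}+(1-\sqrt t\,)^{2r}\Bigr)=\prod_{j=1}^r\Bigl(t+\tan^2\frac{(2j-1)\pi}{4r}\Bigr),
\]
with splitting field $\QQ(\cos\frac{\pi}{2r})$. For $r=4$ we get $1+28t+70t^2+28t^3+t^4$. Its Galois group is cyclic of order $4$, so this series already lies beyond the constructions recalled in the introduction.

\section{Structure of the Associated Quantum Group}\label{sec4}

In this section $\rho$ is the operator \eqref{rho}, and $r\ge2$. Let $E$ be its matrix bialgebra and $H$ the Hopf envelope of $E$. Since $\rho$ is closed and involutive, $H$ carries a cotriangular form $\sigma$. Thus its finite-dimensional comodules form a rigid symmetric category, whose symmetry $c_{X,Y}$ equals $\rho$ on $V\ot V$.

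By \cite{hai2}, the comodule category of a Hecke symmetry, with $q=1$ or $q$ not a root of unity, is determined up to braided equivalence by $q$ and the birank. In our case it is therefore $\Rep\GL(r)$. Forgetting the coaction, we get a fibre functor
\[
F:\Rep\GL(r)\longrightarrow\mathrm{Vec},\qquad F(\CC^r)=V .
\]
By a fibre functor we mean an exact faithful $\CC$-linear monoidal functor, not required to be symmetric. The aim of this section is to show that $F$ does not come from a smaller group.

Let $\cU$ be the space of functionals $\sigma(-,h)$, $h\in H$. It is a Hopf subalgebra of the finite dual of $H$. A subspace $X'$ of a comodule $X$ is stable under $\cU$ if and only if
\begin{equation}\label{stable}
c_{X,Y}(X'\ot Y)\subset Y\ot X'\quad\text{for all comodules }Y .
\end{equation}

The torus $T=(\CC^\times)^{dr}$ acts on $V$ by $z\cdot x_I=\bigl(\prod_{i\in I}z_i\bigr)x_I$. This action commutes with $\rho$, so the elements of $T$ define characters of $H$. They act on all comodules and commute with all $c_{X,Y}$, hence they normalize $\cU$. Let $\cU_1$ be the Hopf algebra generated by $\cU$ and $T$, and put
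\[
H_1=H/\cU_1^\perp,\qquad H_0=H/\cU^\perp .
\]
Thus $H_0$ is the minimal cotriangular quotient of $H$, as in \cite{eg}. Since $\sigma$ is cotriangular, its left and right radicals coincide, and it descends to both quotients.

We use Deligne's criterion \cite[Th.~7.1]{del}: a rigid symmetric abelian category over $\CC$ with $\End(\mathbf 1)=\CC$ is Tannakian if every object has a vanishing exterior power. It applies to the comodules over $H_0$, which are subquotients of $H$-comodules. The surjections $H\to H_1\to H_0$ then give closed subgroups
\[
G_0\subset G_1\subset\GL(r)
\]
such that the comodules over $H_i$ form the category $\Rep G_i$; see \cite[Prop.~2.21]{dm}. For a representation $X$ of $\GL(r)$, the $G_0$-submodules of $X$ correspond to the $\cU$-stable subspaces of $F(X)$. The $G_1$-submodules correspond to the subspaces stable under both $\cU$ and $T$.

\begin{lem}\label{irred}
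The group $G_1$ acts irreducibly on $\CC^r$. In particular, it is reductive.
\end{lem}

\begin{proof}
Let $V'\subset V$ be non-zero and stable under $\cU$ and $T$. The weights of the $x_I$ are distinct, so $V'$ is spanned by some of the $x_I$. Suppose that $x_I\in V'$, and let $J$ be disjoint from $I$. Every term $x_{I'}\ot x_{J'}$ of \eqref{rho} with $J'\ne J$ has a non-zero coefficient. So \eqref{stable} shows that $x_{J'}\in V'$ for all $d$-element subsets $J'\subset I\cup J$ other than $J$.

Since $d\ge2$ and $J$ is arbitrary, these include all sets obtained from $I$ by exchanging one element. Hence $V'=V$.
\end{proof}

\begin{lem}\label{rank}
The group $G_1$ contains a maximal torus of $\GL(r)$.
\end{lem}

\begin{proof}
Taking the $T$-character of an $H_1$-comodule defines a homomorphism from the representation ring of $G_1$ to $\CC[T]$. The isomorphism of Theorem~\ref{contraction} is $T$-equivariant. So this homomorphism sends $\Lambda^i\CC^r$ to the elementary symmetric function of degree $di$ in $z_1,\dots,z_{dr}$.

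For $i=1,\dots,r$ these functions are algebraically independent. Therefore the coefficients of the characteristic polynomial are algebraically independent as functions on $G_1$. In other words, the tuples of eigenvalues of the elements of $G_1$ are Zariski dense in $(\CC^\times)^r$. They remain dense when every element is raised to the power $[G_1:G_1^\circ]$. So a maximal torus of the identity component $G_1^\circ$ has dimension $r$.
\end{proof}

\begin{lem}\label{full}
$G_1=\GL(r)$.
\end{lem}

\begin{proof}
By the two preceding lemmas, $G_1^\circ=\GL(W_1)\times\dots\times\GL(W_s)$ for some decomposition $\CC^r=W_1\oplus\dots\oplus W_s$. The projections onto the $W_i$ span a $G_1$-submodule $Z$ of $\End\CC^r$, on which $G_1$ acts through a finite group. Let $Z'\subset\End V$ be the corresponding subspace. It suffices to show that $Z'$ consists of scalars.

The tensor powers of $Z$ contain only finitely many different irreducible representations. Hence the tensor powers of $Z'$ have only finitely many $T$-weights in all, and $T$ acts trivially on $Z'$. So $Z'$ consists of matrices which are diagonal in the basis $x_I$.

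Let $u=\operatorname{diag}(u_I)\in Z'$. The evaluation map $\mathrm{ev}:\End V\ot V\to V$ is a map of comodules. Hence
\[
\rho\,(\mathrm{ev}\ot\id)=(\id\ot\mathrm{ev})(c_{\End V,V}\ot\id)(\id\ot\rho).
\]
Since $c_{\End V,V}(u\ot V)\subset V\ot Z'$ by \eqref{stable}, it follows that
\begin{equation}\label{diag}
\rho\,(u\ot\id)=M\rho\quad\text{for some }M\in\End V\ot Z' .
\end{equation}
The operator $M=\rho(u\ot\id)\rho$ commutes with $T$, and $T$ acts trivially on $Z'$. Therefore $M$ is diagonal.

Fix a set of $2d$ indices, and let $(I,J)\ne(I',J')$ be two ordered partitions of it into halves. The corresponding entry of $\rho$ is not zero. So \eqref{diag} shows that $u_I$ equals the diagonal entry of $M$ at $x_{I'}\ot x_{J'}$. There are at least three such partitions, hence $u_I$ is the same for all halves $I$ of the fixed set. Any two $d$-element sets lie in a common set of $2d$ indices, so $u$ is a scalar.
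\end{proof}

\begin{lem}\label{minimal}
$G_0\supset\SL(r)$.
\end{lem}

\begin{proof}
Since $T$ normalizes $\cU$, the socle of the $\cU$-module $V$ is $T$-stable. By Lemma~\ref{irred} it is all of $V$. So $G_0$ is reductive.

For the same reason, the space of $\cU$-invariants in any comodule is $T$-stable. By Lemma~\ref{full}, this means that $X^{G_0}$ is $0$ or $X$ for every irreducible representation $X$ of $\GL(r)$. Hence $G_0$ acts trivially on $\bigoplus_XX^*\ot X^{G_0}$, which is the coordinate ring of the affine variety $\GL(r)/G_0$. Thus $G_0$ is normal, so it is central or contains $\SL(r)$.

If $G_0$ were central, the $H_0$-comodule $V\ot V^*$ would be a sum of $r^2$ trivial comodules. This contradicts $\dim V=\binom{dr}{d}>r$.
\end{proof}

We can now prove the result announced in the introduction.

\begin{thm}\label{primitive}
Let $d,r\ge2$, and let $F$ be the fibre functor on $\Rep\GL(r)$ defined by the operator \eqref{rho}. Suppose that $F$ is isomorphic to the composition of the restriction to a closed subgroup $G\subset\GL(r)$ with a fibre functor $F'$ on $\Rep G$. Then $G\supset\SL(r)$.
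\end{thm}

\begin{proof}
Let $X$ be a $G$-submodule of $\mathfrak{pgl}(r)$. The symmetry of $\Rep G$ is natural, so the subspace $F'(X)$ of $F(\mathfrak{pgl}(r))$ satisfies \eqref{stable}. By Lemma~\ref{minimal} this subspace is zero or everything. Thus $\mathfrak{pgl}(r)$ is an irreducible $G$-module.

It follows that the image of the Lie algebra of $G$ in $\mathfrak{pgl}(r)$ is everything or zero. In the first case $G\supset\SL(r)$. In the second case $G$ acts on $\End\CC^r$ through a finite quotient $\Gamma$. Every fibre functor on $\Rep\Gamma$ preserves dimensions, because $Y\ot\CC[\Gamma]\cong\CC[\Gamma]^{\oplus\dim Y}$ for all $Y$. So $(\dim V)^2=r^2$, a contradiction.
\end{proof}

In particular, $F$ does not factor through a proper Levi subgroup. For $r\ge3$ it does not factor through any group built from tori, finite groups and copies of $\SL(2)$. This holds also for $r=3$, although the Poincar\'e series then has the familiar form $(1+t)(1+nt+t^2)$.

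\section{Generalization}\label{sec5}

So far we have contracted only tensor products of algebras of type (c). The other types allow us to answer the following questions.
\begin{itemize}
\item[1)] How large can the Galois group of the Poincar\'e series of an even Hecke symmetry be?
\item[2)] What happens for an arbitrary birank $(m,n)$?
\item[3)] Does contraction give super symmetries other than Hecke sums of an even and an odd one?
\end{itemize}

Let $f\in\QQ[t]$ be a reciprocal polynomial of degree $r$, and put $l=\lfloor r/2\rfloor$. Apart from a root $-1$ when $r$ is odd, the roots of $f$ form $l$ pairs $t_j^{\pm1}$. So the Galois group of $f$ embeds into the hyperoctahedral group
\[
W_l=(\ZZ/2)^l\rtimes\Ss_l .
\]
By \cite{dh}, this bound applies to the numerator and the denominator of the Poincar\'e series of any Hecke symmetry with $q=1$ or $q$ not a root of unity. We show that it is attained.

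Take $d=2$. Let $B$ be the tensor product of $r$ algebras of type (d), with $n_1,\dots,n_r\ge2$ generators. Write $\varepsilon_j$ for the $j$-th elementary symmetric function of $n_1,\dots,n_r$. The Poincar\'e series of $B$ is
\[
\prod_{j=1}^r(1+n_js+s^2)=\sum_{j=0}^r\varepsilon_j\,s^j(1+s^2)^{r-j}.
\]
By Corollary~\ref{even}, $-R_B$ is an even Hecke symmetry of rank $r$ with Poincar\'e series
\begin{equation}\label{gamma}
f(t)=\sum_{i=0}^{l}\varepsilon_{2i}\;t^i(1+t)^{r-2i}.
\end{equation}

\begin{lem}\label{generic}
If $n_1,\dots,n_r$ are indeterminates, the polynomial \eqref{gamma} has Galois group $W_l$ over $\QQ(n_1,\dots,n_r)$.
\end{lem}

\begin{proof}
We may assume $r\ge2$. Put $K=\QQ(\varepsilon_1,\dots,\varepsilon_r)$ and $M=\QQ(n_1,\dots,n_r)$, and let $L$ be the splitting field of $f$ over $K$. We have
\[
f=(1+t)^{r-2l}\prod_{j=1}^l\bigl((1+t)^2+y_jt\bigr),\qquad y_j=-2-t_j-t_j^{-1},
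\]
where the elementary symmetric functions of the $y_j$ are $\varepsilon_2,\varepsilon_4,\dots,\varepsilon_{2l}$. Hence the $t_j$ are algebraically independent over the field generated by the $\varepsilon_i$ with $i$ odd. They may therefore be permuted and inverted at will, and $\operatorname{Gal}(L/K)=W_l$.

It remains to show that $L\cap M=K$. The extension $L\cap M$ of $K$ is Galois, and every proper normal subgroup of $\operatorname{Gal}(M/K)=\Ss_r$ consists of even permutations. So if $L\cap M\ne K$, then $L$ contains a square root of
\[
D=\prod_{i<j}(n_i-n_j)^2 .
\]
Now $D$ is irreducible in $\QQ[\varepsilon_1,\dots,\varepsilon_r]$, so $L/K$ would be ramified at $D$. Since $f$ is monic, $D$ would divide the discriminant of $f$, which is a non-zero polynomial in the $\varepsilon_i$ with $i$ even.

But $D$ contains both monomials $\varepsilon_{r-1}^{\,r}$ and $\varepsilon_r^{\,r-1}$, as one sees from the discriminant of a trinomial $X^r+aX+b$. So $D$ involves some $\varepsilon_i$ with $i$ odd, a contradiction.
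\end{proof}

\begin{thm}\label{galois}
\leavevmode
\begin{enumerate}
\item For all integers $n_1,\dots,n_r\ge2$, the polynomial \eqref{gamma} is the Poincar\'e series of an involutive even Hecke symmetry of rank $r$. For a set of tuples of density one, its Galois group over $\QQ$ is $W_{\lfloor r/2\rfloor}$.
\item For every pair $(m,n)\ne(0,0)$ there is an involutive Hecke symmetry of birank $(m,n)$ such that the numerator and the denominator of its Poincar\'e series have Galois groups $W_{\lfloor m/2\rfloor}$ and $W_{\lfloor n/2\rfloor}$.
\end{enumerate}
\end{thm}

\begin{proof}
The existence statement in the first part was proved above. The statement on Galois groups follows from Lemma~\ref{generic} and Hilbert's irreducibility theorem: the integer points at which the Galois group drops form a thin set, and thin sets have density zero \cite[Ch.~3]{serre}.

For the second part, choose even symmetries $R'$ and $R''$ of ranks $m$ and $n$ whose series $f_1$ and $f_2$ have maximal Galois groups, omitting one of them if its rank is $0$. The Hecke sum \eqref{sum} of $R'$ and $-R''$ is closed, and its Poincar\'e series is $f_1(t)/f_2(-t)$. This fraction is reduced, since the zeros of $f_1$ and $f_2$ are negative.
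\end{proof}

For example, $(n_1,\dots,n_4)=(2,2,2,3)$ gives the series $1+34t+90t^2+34t^3+t^4$. Here $y_1$ and $y_2$ are the roots of $y^2-30y+24$, and they generate $\QQ(\sqrt{201})$. The product $\prod y_j(y_j+4)=2^8\cdot15$ is not a square in this field, so the Galois group is $W_2$, the dihedral group of order $8$.

The symmetries in the second part of Theorem~\ref{galois} are Hecke sums of the kind studied in \cite{hai0}. The Berezinian formula and the invertibility criterion proved there apply to them. Contraction of a polynomial ring leads outside this class, which answers the third question.

\begin{thm}\label{veronese}
Let $B=\CC[x_1,\dots,x_N]$, with the coproduct \eqref{explicit}. Then $S(R_B)$ is the ordinary homogeneous coordinate ring of the $d$-th Veronese embedding of $\mathbb P^{N-1}$. If $d$ divides $N$, then $R_B$ is a Hecke symmetry of birank $(N,\,N-N/d)$, and it is not a Hecke sum of an even and an odd Hecke symmetry.
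\end{thm}

\begin{proof}
The first assertion is a case of Theorem~\ref{contraction}. Suppose now that $d$ divides $N$. Let $\bar B=B/(x_1^d,\dots,x_N^d)$, a tensor product of algebras of type (b). Its Poincar\'e series is a monic polynomial of degree $N(d-1)$. By Corollary~\ref{even}, $R_{\bar B}$ is closed and odd, and the Poincar\'e series $h(t)$ of $S(R_{\bar B})$ is a polynomial of degree $N-N/d$. Since $B$ is free over $\CC[x_1^d,\dots,x_N^d]$, the Poincar\'e series of $S(R_B)$ is $h(t)/(1-t)^N$. As $h(1)>0$, this gives the birank.

Write $V=V_0\oplus V_1$, where $V_0$ is spanned by the $x_i^d$ and $V_1$ by the other monomials of degree $d$. The $q$-Vandermonde identity gives
\[
\qbin{a+d}{b}=\qbin{a}{b}+\qbin{a}{b-d},
\]
where a bracket is zero if its lower entry is negative or exceeds the upper one. So \eqref{explicit} shows that $\Delta_{d,d}(x_i^dw)=x_i^d\ot w+w\ot x_i^d$ for all $w\in V$. Hence $R_B$ is the flip on $V_0\ot V+V\ot V_0$, and it induces $R_{\bar B}$ on the quotient by this subspace.

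Conjugate $R_B$ by the automorphism of $V$ which is $\lambda$ on $V_0$ and $1$ on $V_1$, and let $\lambda$ tend to $0$. The limit is the Hecke sum \eqref{sum} of the flip on $V_0$ and $R_{\bar B}$, which is closed. Closedness is an open condition and is invariant under conjugation. Therefore $R_B$ is closed.

Finally, in a Hecke sum of an even and an odd symmetry, the vectors of the odd summand are nilpotent in the symmetric algebra. Since $S(R_B)$ is a domain, the odd summand would have to be zero. This is impossible, because $N-N/d>0$.
\end{proof}

\end{document}
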